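\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\WG}{\mathsf{W}_{\mathsf{G}}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\lMod}[1]{{}_{#1}\mathsf{Mod}}
\newcommand{\rMod}[1]{\mathsf{Mod}_{#1}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\hH}[1]{\mathbb{H}_{#1}^{[q]}}
\newcommand{\cH}[1]{\mathbb{H}^{#1}_{[q]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
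\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Flat models via small subcomplexes]{Flat models for Q-shaped derived categories via small subcomplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Abelian model structure, PGF object, flat object, Q-shaped derived category.}
\subjclass[2020]{18G25; 18A25}

\begin{abstract}
We give a short proof of the theorem of Di, Li, Liang and Ma that a set of projectively coresolved Gorenstein flat (PGF) objects in a diagram category determines a hereditary abelian model structure whose trivial cofibrant objects are the flat ones. The main difficulty, the orthogonality of PGF objects to flat objects, is settled directly by means of a diagonal cycle, a telescope and Zorn's lemma. We also give direct proofs of the descriptions of flat objects and of PGF objects, and we recover the applications to $\Q$-shaped derived categories.
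\end{abstract}

\maketitle

\section*{Introduction}
\noindent
The $\Q$-shaped derived category of Holm and J{\o}rgensen \cite{HJ} has a projective model, an injective model and, by \cite{DLLM1}, a flat model. Slaftsos and Vit\'oria \cite{SV} showed that the projective model is one of a family attached to sets of Gorenstein projective objects. Di, Li, Liang and Ma \cite{DLLM2} then found the corresponding family of flat models, attached to sets of PGF objects in the sense of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS}.

The purpose of this paper is to give a simpler proof of their result. Theorems \ref{A}--\ref{D} below contain, in order, the four theorems in the introduction of \cite{DLLM2}. No result of \cite{DLLM1,DLLM2,SS,SV} is used in the proofs.

\textbf{Throughout this paper}, $A$ is an algebra over a commutative ring $\kk$, and $\C$ is a small $\kk$-linear category with $\kk$-projective Hom modules. We write $\lMod{\C,A}$ for the $\kk$-linear functors from $\C$ to left $A$-modules, and $\rMod{\C,A}$ for those from $\C^{\sf op}$ to right $A$-modules. The remaining notation is explained in Section \ref{sec:pre}.

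The main theorem reads as follows; see Theorems \ref{model} and \ref{flat}.

\begin{intthm}\label{A}
The following hold in $\lMod{\C,A}$.
\begin{enumerate}
\item[(a)] Every set $\G$ of PGF objects determines a hereditary abelian model structure
\[({}^\perp(\Cot\cap\WG),\ \WG,\ \Cot),\]
and its class of trivial cofibrant objects is $\Flat$.
\item[(b)] Suppose that $\C$ has the strong retraction property and that $\rad$ is nilpotent. Then $X$ is flat if and only if, for all $q\in\C$, the module $\hH{1}(X)$ is zero and the $A$-module $C_q(X)$ is flat.
\end{enumerate}
\end{intthm}

In \cite{DLLM2} this is stated for $\C$ Hom-finite, locally bounded and with a Serre functor. These conditions play no role here. The only results quoted for Theorem \ref{A}, beyond elementary homological algebra, are the three standard facts on cotorsion pairs listed in \ref{facts}.

The substance of (a) is the inclusion $\Flat\subseteq\WG$. Granted this, a few formal lines finish the proof, and those we take from \cite{DLLM2}. The route to (a) in that paper runs through left Frobenius pairs and the objectwise descriptions of PGF and Gorenstein projective objects, and the inclusion itself is quoted from \cite[Theorem 4.4]{SS}. The latter belongs to a theory built on stationary modules, definable classes and singular compactness. A second route is to combine pure-injective coresolutions with the orthogonality between complexes of projectives and pure acyclic complexes \cite{Nee,Em1}; compare \cite[Appendix A]{BGH}. We recall that Emmanouil \cite{Em2} reproved the theorem of \cite{SS} by way of orthogonality in homotopy categories, but we have not been able to consult that work.

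Section \ref{sec:key} replaces all of this by about a page that needs neither purity nor any theorem on Gorenstein modules. Let $P$ be a complex of free objects whose tensor product with every injective is exact, and let $F$ be flat, with character dual $E$. For a degreewise finite subcomplex $U$, all the $n$-cycles of $E\otimes U$ together form a \emph{single} cycle with coefficients in a power of $E$. That power is injective, so finitely many basis elements of $P$ kill all these cycles at once. Repeating this gives a countable subcomplex on which $\Hom(-,F)$ is exact, and Zorn's lemma does the rest.

The ingredients are classical. Diagonal elements of products are familiar from Mittag-Leffler modules \cite{RG}, and the use of injectives to detect vanishing transition maps from weakly proregular sequences \cite{Sch}. Degreewise finite subcomplexes of free complexes are used in \cite{Nee,BGH}, the telescope is Milnor's \cite{Mi}, and the reduction to countable pieces goes back to Kaplansky \cite{Ka}. What we contribute is the way they are combined.

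Part (b) is obtained in \cite{DLLM2} by dualizing the description of injective objects in \cite[Theorem 7.29]{HJ}. We prove it directly, in the manner of the local flatness criterion for a nilpotent ideal \cite[Theorem 22.3]{Ma}.

The next result is not needed for Theorem \ref{A}, but it supplies PGF objects to which that theorem can be applied; see Theorem \ref{objectwise}.

\begin{intthm}\label{B}
Suppose that $\C$ is Hom-finite and locally bounded and has a Serre functor. Then the PGF objects of $\lMod{\C,A}$ are exactly those whose values are PGF $A$-modules.
\end{intthm}

As in \cite{DLLM2}, and as in the work of Chen and Ren \cite{CR} on Frobenius functors, the proof embeds a diagram into a coinduced one. A Schanuel-type argument takes the place of left Frobenius pairs and of the closure properties of PGF modules.

\[\ast\ \ \ast\ \ \ast\]

We finally specialize to the categories $\Q$ of Setup \ref{Qsetup}, with $\E$ the class of exact objects. For $\kk=\mathbb Z$, the algebra $A$ is an arbitrary ring. The two results below are Theorems \ref{Qmodel} and \ref{cofibrant}; the first of them originates in \cite{DLLM1}.

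\begin{intthm}\label{C}
The triple $({}^\perp(\Cot\cap\E),\E,\Cot)$ is a hereditary abelian model structure on $\lMod{\Q,A}$, with the $\Q$-shaped derived category as its homotopy category.
\end{intthm}

\begin{intthm}\label{D}
The cofibrant objects of this model structure have flat values. If the weak global dimension of $A$ is finite, then all objects with flat values are cofibrant.
\end{intthm}

\section{Preliminaries}\label{sec:pre}
\noindent
In this section, we fix notation and state the facts that are taken from the literature.

\begin{ipg}\label{basic}\textbf{Free and flat objects.}
The category $\lMod{\C,A}$ is the module category of the small preadditive category $\C\otimes_\kk A$, so it is a Grothendieck category with enough projectives. Modules over $A$ are the case where $\C$ has one object, with endomorphism ring $\kk$. Unadorned $\Hom$, $\Ext$, $\otimes$ and $\Tor$ are taken over $\C\otimes_\kk A$.

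Evaluation at $q\in\C$ is exact. Its left and right adjoints are
\[F_q(M)=\C(q,-)\otimes_\kk M\quad\text{and}\quad G_q(M)=\Hom_\kk(\C(-,q),M),\]
and the analogous functors with values in $\rMod{\C,A}$ are written $F'_q$ and $G'_q$. The $F_q(A)$ are finitely generated projective generators, and a coproduct of such objects is called \emph{free}. Evaluation preserves projectives, because $\C(p,q)$ is $\kk$-projective. For $X\in\lMod{\C,A}$ and $Y\in\rMod{\C,A}$, Yoneda's lemma gives $\Hom(F_q(A),X)\cong X(q)$ and
\begin{equation}\label{yoneda}
Y\otimes F_q(M)\cong Y(q)\otimes_A M,\qquad F'_q(N)\otimes X\cong N\otimes_A X(q).
\end{equation}
Let $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$, applied objectwise to diagrams. If $U$ is a finite coproduct of objects $F_q(A)$ and $I$ is a set, the natural maps
\begin{equation}\label{finite}
Y^I\otimes U\to(Y\otimes U)^I\quad\text{and}\quad X^+\otimes U\to\Hom(U,X)^+
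\end{equation}
are isomorphisms, as one checks on $U=F_q(A)$.

An object $X$ is \emph{flat} if $-\otimes X$ is exact; see \cite[Theorem 3]{St} for the equivalence with the definition by purity. Since $(Y\otimes X)^+\cong\Hom(Y,X^+)$, this holds if and only if $X^+$ is injective. The class of flat objects is denoted by $\Flat$.
\end{ipg}

\begin{ipg}\label{facts}\textbf{Cotorsion pairs and model structures.}
The symbol $\perp$ refers to the vanishing of $\Ext^1$, and $\Cot=\Flat^\perp$. A \emph{cotorsion pair} $(\mathsf X,\mathsf Y)$ satisfies $\mathsf X^\perp=\mathsf Y$ and $\mathsf X={}^\perp\mathsf Y$. It is \emph{complete} if every object $M$ fits into exact sequences
\[0\to Y\to X\to M\to0\quad\text{and}\quad 0\to M\to Y'\to X'\to0\]
with $X,X'\in\mathsf X$ and $Y,Y'\in\mathsf Y$. It is \emph{hereditary} if $\mathsf Y$ is closed under cokernels of monomorphisms or, equivalently, $\mathsf X$ is closed under kernels of epimorphisms. A class is \emph{thick} if it is closed under summands and has the two-out-of-three property for short exact sequences. We use three facts about $\lMod{\C,A}$.
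\begin{enumerate}
\item For any set $\mathsf S$ of objects, $({}^\perp(\mathsf S^\perp),\mathsf S^\perp)$ is a complete cotorsion pair; see \cite{ET} and \cite[Section 6]{Ho}.
\item $(\Flat,\Cot)$ is a complete hereditary cotorsion pair, and $\Cot=\mathsf S^\perp$ for some set $\mathsf S$; see \cite{BEE} and \cite[Theorem A.3]{HJ}.
\item Abelian model structures correspond to triples $(\mathsf X,\mathsf W,\mathsf Y)$ of cofibrant, trivial and fibrant objects such that $\mathsf W$ is thick and both $(\mathsf X,\mathsf W\cap\mathsf Y)$ and $(\mathsf X\cap\mathsf W,\mathsf Y)$ are complete cotorsion pairs; see \cite[Theorem 2.2]{Ho}.
\end{enumerate}
The model structure is called \emph{hereditary} when both pairs in (3) are hereditary.
\end{ipg}

\begin{ipg}\label{pgf}\textbf{PGF objects.}
By a \emph{PGF complex} we mean an exact complex $P$ of projective objects, with differentials $d_n\colon P_n\to P_{n-1}$, such that $E\otimes P$ is exact for all injective $E\in\rMod{\C,A}$. An object is \emph{PGF} if it is isomorphic to $\Coker d_1$ for some PGF complex.

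Given a set $\G$ of PGF objects, choose such a complex $P^G$ for each $G\in\G$; any choice will do. Put $\Omega^nG=\Coker d_{n+1}$ and
\[\WG=\{\Omega^nG\mid G\in\G,\ n\in\mathbb Z\}^\perp.\]
As $\Ext^1(\Omega^nG,X)\cong\mathrm H^{n+1}\Hom(P^G,X)$, we have
\begin{equation}\label{W}
\WG=\{X\mid\Hom(P^G,X)\text{ is exact for all }G\in\G\}.
\end{equation}
\end{ipg}

\begin{setup}\label{conditions}
The following conditions from \cite{HJ} are imposed only where stated.
\begin{enumerate}
\item $\C$ is \emph{Hom-finite} if all $\C(p,q)$ are finitely generated over $\kk$.
\item $\C$ is \emph{locally bounded} if, for each $q$, the modules $\C(p,q)$ and $\C(q,p)$ vanish for all but finitely many $p$.
\item A \emph{Serre functor} is a $\kk$-linear autoequivalence $\mathbb S$ of $\C$ with isomorphisms $\C(p,q)\cong\Hom_\kk(\C(q,\mathbb Sp),\kk)$, natural in $p$ and $q$.
\item $\C$ has the \emph{strong retraction property} if there are decompositions $\C(q,q)=\kk\cdot\mathrm{id}_q\oplus\rad(q,q)$, with $\kk\cdot\mathrm{id}_q\cong\kk$, such that these complements and the modules $\rad(p,q)=\C(p,q)$ for $p\ne q$ form an ideal $\rad$ of $\C$, the \emph{pseudo-radical}.
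\end{enumerate}
Under (4), the stalk functors $S\langle q\rangle=\C(q,-)/\rad(q,-)$ and $S\{q\}=\C(-,q)/\rad(-,q)$ have value $\kk$ at $q$ and $0$ elsewhere. One sets
\[C_q(X)=S\{q\}\otimes_\C X,\quad\hH{i}(X)=\Tor_i^\C(S\{q\},X),\quad\cH{i}(X)=\Ext^i_\C(S\langle q\rangle,X).\]
\end{setup}

\section{A criterion for flat objects}
\noindent
In this section, we prove part (b) of Theorem \ref{A}.

\begin{thm}\label{flat}
Suppose that $\C$ has the strong retraction property and that $\rad$ is nilpotent. For $X\in\lMod{\C,A}$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is flat.
\item[(ii)] $\Tor_1(S\{q\}\otimes_\kk N,X)=0$ for all $q\in\C$ and all right $A$-modules $N$.
\item[(iii)] $\hH{1}(X)=0$ and $C_q(X)$ is a flat $A$-module for all $q\in\C$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\iff$(ii): Every $Y\in\rMod{\C,A}$ has the finite filtration $Y\supseteq Y\rad\supseteq Y\rad^2\supseteq\cdots$. Each factor $Z$ is annihilated by $\rad$, so $Z\cong\bigoplus_qS\{q\}\otimes_\kk Z(q)$. Hence (ii) gives $\Tor_1(Y,X)=0$ for all $Y$. The converse is clear.

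(ii)$\iff$(iii): Fix $q$ and an exact sequence $0\to K\to P\to X\to0$ with $P$ free. If $L$ is a projective resolution of $S\{q\}$ over $\C$, then $L\otimes_\C F_p(A)\cong L(p)\otimes_\kk A$, and $L(p)$ is a $\kk$-projective resolution of $\kk$ or of $0$. So $C_q(P)$ is a free $A$-module and $\hH{1}(P)=0$. We get an exact sequence
\[0\to\hH{1}(X)\to C_q(K)\xrightarrow{\ \varphi\ }C_q(P)\to C_q(X)\to0.\]
Since $(S\{q\}\otimes_\kk N)\otimes-\cong N\otimes_AC_q(-)$, the group in (ii) is $\Ker(N\otimes_A\varphi)$. For $N=A$ this kernel is $\hH{1}(X)$. When $\hH{1}(X)=0$, it is $\Tor_1^A(N,C_q(X))$ for every $N$. The equivalence follows.
\end{proof}

\section{Exactness of Hom complexes}\label{sec:key}
\noindent
In this section, we prove that PGF objects are orthogonal to flat objects. We fix an object $M\in\lMod{\C,A}$ and put $E=M^+$.

\begin{dfn}
A complex $P$ is \emph{admissible} if $E^I\otimes P$ is exact for every set $I$.

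A complex is \emph{based} if each of its terms is given as a coproduct of objects $F_q(A)$, which we call \emph{cells}. A subcomplex is \emph{based} if each of its terms is a sum of cells. Its inclusion is then degreewise split, and the quotient is again based. A based subcomplex is \emph{small} if it has finitely many cells in each degree and none in large degrees.
\end{dfn}

Cells are finitely generated, so the differential maps each cell into a finite sum of cells. Working downwards degree by degree, we see that a set of cells which is finite in each degree and empty in large degrees lies in a small subcomplex.

\begin{lem}\label{diagonal}
Let $P$ be an admissible based complex. Every small subcomplex $U$ lies in a small subcomplex $V$ such that $\mathrm H(E\otimes U)\to\mathrm H(E\otimes V)$ is zero.
\end{lem}

\begin{proof}
For each $n$ with $U_n\neq0$, let $I$ be the set of all $n$-cycles of $E\otimes U$. By \eqref{finite}, the family $\zeta=(z)_{z\in I}$ is an $n$-cycle of $E^I\otimes U$. As $P$ is admissible, $\zeta$ is the boundary of an element of $E^I\otimes P_{n+1}$, and this element involves only finitely many cells. Let $V$ be a small subcomplex containing $U$ and these cells, for all such $n$. Then $\zeta$ is a boundary in the subcomplex $E^I\otimes V$ of $E^I\otimes P$. Applying the $z$-th projection $E^I\to E$ shows that each $z\in I$ is a boundary in $E\otimes V$.
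\end{proof}

\begin{lem}\label{telescope}
A nonzero admissible based complex has a nonzero admissible based subcomplex $U$ such that $\Hom(U,M)$ is exact.
\end{lem}

\begin{proof}
Start with a nonzero small subcomplex $U^0$. Apply Lemma \ref{diagonal} repeatedly to obtain $U^0\subseteq U^1\subseteq\cdots$, and let $U$ be the union. By \eqref{finite},
\[\mathrm H(E^I\otimes U^i)\cong\mathrm H(E\otimes U^i)^I\quad\text{and}\quad\mathrm H(E\otimes U^i)\cong\big(\mathrm H\Hom(U^i,M)\big)^+\]
in each degree, and $(-)^+$ is faithful. So each inclusion $U^i\to U^{i+1}$ induces zero on $\mathrm H(E^I\otimes-)$, for every $I$, and on $\mathrm H\Hom(-,M)$.

Let $T=\bigoplus_iU^i$, and let $s\colon T\to T$ be given by these inclusions. The exact sequence
\[0\to T\xrightarrow{\ 1-s\ }T\to U\to0\]
splits in each degree, since $U$ consists of free objects. It thus stays exact under $E^I\otimes-$ and under $\Hom(-,M)$. In both cases $s$ induces zero in homology, so $1-s$ induces the identity. The long exact sequences show that $E^I\otimes U$ and $\Hom(U,M)$ are exact.
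\end{proof}

\begin{thm}\label{key}
If $P$ is an admissible complex of projective objects, then $\Hom(P,M)$ is exact.
\end{thm}

\begin{proof}
By Eilenberg's swindle there are free objects $L_n$ with $P_n\oplus L_n$ free. Adding to $P$ the contractible complexes $L_n\xrightarrow{=}L_n$, placed in degrees $n$ and $n-1$, affects neither the hypothesis nor the conclusion. So we may assume that $P$ is based.

Let $f\colon P_n\to M$ satisfy $fd=0$. Consider the pairs $(B,g)$, where $B$ is an admissible based subcomplex of $P$ and $g\colon B_{n-1}\to M$ satisfies $gd=f$ on $B_n$. Order them by extension. The pair $(0,0)$ is one of them, and admissibility passes to unions of chains. By Zorn's lemma there is a maximal pair $(B,g)$. It suffices to show that $B=P$.

Suppose not. Then $P/B$ is nonzero and based, and it is admissible because $B$ and $P$ are. Take $U\subseteq P/B$ as in Lemma \ref{telescope}, and let $B'\subseteq P$ be its preimage, with projection $\pi\colon B'\to U$. Then $B'$ is based, and it is admissible because $B$ and $U$ are. Extend $g$ to $B'_{n-1}$ by zero on the new cells. The map $f-gd\colon B'_n\to M$ vanishes on $B_n$ and on $d(B'_{n+1})$, so it induces a cocycle in $\Hom(U,M)$. That complex is exact, whence $f-gd=h\pi d$ on $B'_n$ for some $h\colon U_{n-1}\to M$. Now $(B',g+h\pi)$ is strictly larger than $(B,g)$, a contradiction.
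\end{proof}

For modules over a ring, the following consequence is due to \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 4.4]{SS}, who point out that their methods extend to small preadditive categories.

\begin{cor}\label{orth}
If $P$ is a PGF complex and $F$ is flat, then $\Hom(P,F)$ is exact. In particular, $\Ext^1(G,F)=0$ for every PGF object $G$.
\end{cor}

\begin{proof}
All powers of $F^+$ are injective, so Theorem \ref{key} applies with $M=F$.
\end{proof}

\section{A criterion for PGF objects}
\noindent
In this section, we prove Theorem \ref{B}. We assume that $\C$ is Hom-finite and locally bounded and has a Serre functor $\mathbb S$.

\begin{ipg}\label{serre}
As the Hom modules of $\C$ are finitely generated projective, Serre duality yields
\[G_{\mathbb Sq}\cong F_q\quad\text{and}\quad G'_q\cong F'_{\mathbb Sq}.\]
By local boundedness, a product $\prod_qG_q(M_q)$ or $\prod_qG'_q(N_q)$ has only finitely many nonzero factors at each object of $\C$, so it is also the coproduct. Since $\mathbb S$ is essentially surjective, $\prod_qG_q(M_q)$ is therefore a coproduct of objects $F_p(M_q)$. It is projective if all $M_q$ are projective and, by \eqref{yoneda}, flat if all $M_q$ are flat.
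\end{ipg}

\begin{lem}\label{complexes}
A complex $P$ of projective objects is a PGF complex if and only if every $P(q)$ is a PGF complex of $A$-modules.
\end{lem}

\begin{proof}
If $J$ is an injective right $A$-module, then $G'_q(J)$ is injective. Any injective $E\in\rMod{\C,A}$ embeds into, and so is a summand of, an object $\prod_qG'_q(J_q)=\bigoplus_qG'_q(J_q)$; take for $J_q$ an injective module containing $E(q)$. By \ref{serre} and \eqref{yoneda} one has $G'_q(J)\otimes P\cong J\otimes_AP(\mathbb Sq)$. The claim follows, as exactness of $P$ is tested objectwise and $\mathbb S$ is essentially surjective.
\end{proof}

The direct sum of a PGF module and a projective module is PGF, as one sees by adding a contractible complex. Call an $A$-module $M$ \emph{stably PGF} if $M\oplus R$ is PGF for some projective $R$. In that case $\Tor_i^A(J,M)=0$ for all injective $J$ and all $i>0$.

\begin{lem}\label{embed}
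If all values of $X$ are stably PGF, then there is an exact sequence $0\to X\to T\to X'\to0$ in which $T$ is projective and all values of $X'$ are stably PGF.
\end{lem}

\begin{proof}
For each $q$, choose projective modules $R_q$ and $L_q$ and an embedding $X(q)\oplus R_q\to L_q$ with PGF cokernel. Let $i_q\colon X(q)\to L_q$ be its restriction. Then $N_q=\Coker i_q$ is an extension with submodule $R_q$ and PGF quotient. This extension splits by Corollary \ref{orth}, so $N_q$ is PGF.

The object $T=\prod_qG_q(L_q)$ is projective by \ref{serre}. Let $j\colon X\to T$ be adjoint to the maps $i_q$, and put $X'=\Coker j$. By adjunction $i_q$ factors through $j_q\colon X(q)\to T(q)$, so $j$ is a monomorphism. Conversely, $j_q$ factors through $i_q$, because $\Ext_A^1(N_q,T(q))=0$ by Corollary \ref{orth}. Hence suitable automorphisms of $L_q\oplus T(q)$ turn $(i_q,j_q)\colon X(q)\to L_q\oplus T(q)$ into $(i_q,0)$ and into $(0,j_q)$. Comparing cokernels gives
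\[N_q\oplus T(q)\cong L_q\oplus X'(q).\]
The left side is PGF, so $X'(q)$ is stably PGF.
\end{proof}

\begin{thm}\label{objectwise}
An object $X\in\lMod{\C,A}$ is PGF if and only if all $X(q)$ are PGF.
\end{thm}

\begin{proof}
Necessity follows from Lemma \ref{complexes}. For sufficiency, iterate Lemma \ref{embed} and splice the resulting coresolution with a projective resolution of $X$. This gives an exact complex $P$ of projectives with $X\cong\Coker d_1$. The cokernel of each differential of $P(q)$ is stably PGF or a syzygy of $X(q)$, so $\Tor_1^A(J,-)$ vanishes on it for every injective $J$. Thus $J\otimes_AP(q)$ is exact, and $P$ is a PGF complex by Lemma \ref{complexes}.
\end{proof}

\section{The flat model structure}
\noindent
In this section, we deduce part (a) of Theorem \ref{A} from Corollary \ref{orth}. None of the conditions in Setup \ref{conditions} is assumed. The deduction follows the formal argument in \cite[Section 5]{DLLM2}.

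\begin{thm}\label{model}
For every set $\G$ of PGF objects, $({}^\perp(\Cot\cap\WG),\WG,\Cot)$ is a hereditary abelian model structure on $\lMod{\C,A}$, and
\[{}^\perp(\Cot\cap\WG)\cap\WG=\Flat.\]
\end{thm}

\begin{proof}
Each $\Hom(P^G,-)$ takes short exact sequences to short exact sequences of complexes, so $\WG$ is thick by \eqref{W}. It contains $\Flat$ by Corollary \ref{orth}.

Put $\mathsf Y=\Cot\cap\WG$. Both $\Cot$ and $\WG$ are right orthogonals of sets, and both are closed under cokernels of monomorphisms. The same is then true of $\mathsf Y$, so $({}^\perp\mathsf Y,\mathsf Y)$ is a complete hereditary cotorsion pair by \ref{facts}(1).

We have $\Flat\subseteq{}^\perp\mathsf Y\cap\WG$. Conversely, let $X\in{}^\perp\mathsf Y\cap\WG$, and take an exact sequence $0\to C\to F\to X\to0$ with $F$ flat and $C\in\Cot$. Thickness puts $C$ in $\WG$, hence in $\mathsf Y$. So the sequence splits and $X$ is flat. Therefore $({}^\perp\mathsf Y\cap\WG,\Cot)=(\Flat,\Cot)$, and \ref{facts}(2) and \ref{facts}(3) complete the proof.
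\end{proof}

\section{Consequences for Q-shaped derived categories}
\noindent
In this section, we derive Theorems \ref{C} and \ref{D}.

\begin{setup}\label{Qsetup}
Let $\kk$ be noetherian and hereditary, and let $\C=\Q$ satisfy the four conditions in Setup \ref{conditions}, with $\rad$ nilpotent. The class $\E$ of \emph{exact} objects consists of those $X\in\lMod{\Q,A}$ that have finite projective dimension in $\lMod{\Q,\kk}$. We use two results of Holm and J{\o}rgensen about it.
\begin{enumerate}
\item By \cite[Theorem 6.1]{HJ}, $({}^\perp\E,\E,\lMod{\Q,A})$ is an abelian model structure. In particular, $\E$ is thick and contains the projectives. The homotopy category is, by definition, the \emph{$\Q$-shaped derived category}.
\item By \cite[Theorem 7.1]{HJ}, each of the following is equivalent to $X\in\E$: that $\cH{1}(X)=0$ for all $q$; that $\cH{i}(X)=0$ for all $q$ and all $i>0$; that $\hH{1}(X)=0$ for all $q$.
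\end{enumerate}
\end{setup}

The objects $S_q(A)=S\langle q\rangle\otimes_\kk A$ have projective values, so they are PGF by Theorem \ref{objectwise}. Let $\G$ be the set of these objects. A projective resolution of $S\langle q\rangle$ splits objectwise over $\kk$, so $-\otimes_\kk A$ turns it into a projective resolution of $S_q(A)$. Hence, for $i>0$,
\[\cH{i}(X)\cong\Ext^i(S_q(A),X)\cong\mathrm H^i\Hom(P^{S_q(A)},X).\tag{$*$}\]

\begin{thm}\label{Qmodel}
One has $\WG=\E$. Thus $({}^\perp(\Cot\cap\E),\E,\Cot)$ is a hereditary abelian model structure, and its homotopy category is the $\Q$-shaped derived category.
\end{thm}

\begin{proof}
Let $P=P^G$ with $G\in\G$. By $(*)$ and \ref{Qsetup}(2), we have $\WG\subseteq\E$, and $\mathrm H^i\Hom(P,-)$ vanishes on $\E$ for $i>0$. Given $X\in\E$, choose an exact sequence $0\to X'\to T\to X\to0$ with $T$ projective. Then $X'\in\E$, and Corollary \ref{orth} gives
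\[\mathrm H^i\Hom(P,X)\cong\mathrm H^{i+1}\Hom(P,X')\quad\text{for all }i\in\mathbb Z.\]
By descending induction, $\mathrm H^i\Hom(P,-)$ vanishes on $\E$ for all $i$. So $\WG=\E$, and Theorem \ref{model} provides the model structure.

The weak equivalences of an abelian model structure are the composites of a monomorphism with trivial cokernel followed by an epimorphism with trivial kernel; see \cite[Section 5]{Ho}. They depend only on the trivial objects, so here they are the same as in \ref{Qsetup}(1).
\end{proof}

\begin{thm}\label{cofibrant}
If $X\in{}^\perp(\Cot\cap\E)$, then all $X(q)$ are flat. The converse holds if $A$ has finite weak global dimension.
\end{thm}

\begin{proof}
Flat objects have flat values, by \eqref{yoneda} and the exactness of $F'_q$. Let $C$ be a cotorsion $A$-module. Evaluation is exact and preserves projectives, so
\[\Ext^1(Z,G_q(C))\cong\Ext^1_A(Z(q),C)\]
for every $Z$. Taking $Z$ flat, and then $Z\in\G$, we get $G_q(C)\in\Cot\cap\E$. Taking $Z=X$ now gives $\Ext_A^1(X(q),C)=0$. Hence $X(q)$ is flat by \ref{facts}(2).

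Conversely, let $A$ have weak global dimension $n<\infty$, and let $X$ have flat values. Choose an exact sequence $0\to X\to Z\to D\to0$ with $Z\in\Cot\cap\E$ and $D$ cofibrant. Then $Z$ has flat values, by the first part. Cofibrant objects are closed under kernels of epimorphisms, so it is enough to show that $Z$ is flat.

The natural map $Z\to T^1=\prod_qG_q(Z(q))$ is an objectwise split monomorphism. The object $T^1$ is flat by \ref{serre}, so it lies in $\WG=\E$. Thus the cokernel again lies in $\E$ and has flat values. Iterating gives an exact sequence
\[0\to Z\to T^1\to\cdots\to T^n\to Z'\to0\]
with all $T^i$ flat and all cokernels in $\E$. It stays exact under $C_q$ by \ref{Qsetup}(2), and each $C_q(T^i)$ is flat by Theorem \ref{flat}. By the choice of $n$, the module $C_q(Z)$ is flat. Since also $\hH{1}(Z)=0$, Theorem \ref{flat} shows that $Z$ is flat.
\end{proof}

\begin{thebibliography}{99}

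\bibitem{BEE}
L. Bican, R. El Bashir, and E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. \textbf{33} (2001), 385--390.

\bibitem{BGH}
D. Bravo, J. Gillespie, and M. Hovey, \emph{The stable module category of a general ring}, arXiv:1405.5768.

\bibitem{CR}
X.-W. Chen and W. Ren, \emph{Frobenius functors and Gorenstein homological properties}, arXiv:2008.11467.

\bibitem{DLLM1}
Z. Di, L. Li, L. Liang, and Y. Ma, \emph{Flat model structures and Gorenstein objects in functor categories}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{156} (2026), 343--363.

\bibitem{DLLM2}
Z. Di, L. Li, L. Liang, and Y. Ma, \emph{Flat models for Q-shaped derived categories via PGF objects}, arXiv:2607.29074.

\bibitem{ET}
P. C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{Em1}
I. Emmanouil, \emph{On pure acyclic complexes}, J. Algebra \textbf{465} (2016), 190--213.

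\bibitem{Em2}
I. Emmanouil, \emph{Orthogonality in homotopy categories of modules and a theorem by \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek} (cited from memory, for attribution only).

\bibitem{HJ}
H. Holm and P. J{\o}rgensen, \emph{The $Q$-shaped derived category of a ring}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 3263--3316.

\bibitem{Ho}
M. Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. \textbf{241} (2002), 553--592.

\bibitem{Ka}
I. Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68} (1958), 372--377.

\bibitem{Ma}
H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{Mi}
J. Milnor, \emph{On axiomatic homology theory}, Pacific J. Math. \textbf{12} (1962), 337--341.

\bibitem{Nee}
A. Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

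\bibitem{RG}
M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{SS}
J. \v{S}aroch and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Singular compactness and definability for $\Sigma$-cotorsion and Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No. 23.

\bibitem{Sch}
P. Schenzel, \emph{Proregular sequences, local cohomology, and completion}, Math. Scand. \textbf{92} (2003), 161--180.

\bibitem{SV}
A. Slaftsos and J. Vit\'oria, \emph{Relative $Q$-shaped homological algebra}, arXiv:2602.22986.

\bibitem{St}
B. Stenstr\"om, \emph{Purity in functor categories}, J. Algebra \textbf{8} (1968), 352--361.

\end{thebibliography}

\end{document}
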